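\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Hq}{\mathbb H}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\SU}{\operatorname{SU}}
\newcommand{\abc}{(a,b,c)}

\title[The first eigenvalue of homogeneous 3-spheres]{A short proof of the formula for the first Laplace eigenvalue of homogeneous 3-spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Lauret's formula for the first positive Laplace eigenvalue of a left-invariant metric on SU(2), multiplicity included.
The proof uses the spectrum of the round 3-sphere and the fact that a polynomial of degree $k$ restricts to a trigonometric polynomial of degree at most $k$ on a great circle.
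It also displays the first eigenfunctions, and it covers SO(3).
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sec:intro}

The Laplace--Beltrami operator of a closed connected Riemannian manifold $(M,g)$ has a discrete spectrum
\[
0=\lambda_0(M,g)<\lambda_1(M,g)\leq\lambda_2(M,g)\leq\cdots .
\]
One can seldom write down $\lambda_1(M,g)$, even when $g$ is homogeneous.
Lauret~\cite{La19} did so for all homogeneous metrics on the $3$-sphere, and the purpose of this note is to simplify the proof of his result.

Regard $\SU(2)$ as the unit sphere $S^3$ in the quaternions $\Hq=\R^4$, with imaginary units $e_1$, $e_2$ and $e_3=e_1e_2$.
Let $X_j$ be the left-invariant vector field $q\mapsto qe_j$.
Given $a,b,c>0$, we write $g_{\abc}$ for the metric in which the frame $aX_1,bX_2,cX_3$ is orthonormal.
This is the normalization of \cite{La19}, and $g_{(1,1,1)}$ is the round metric of radius one.
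Up to isometry, the metrics $g_{\abc}$ with $a\geq b\geq c$ exhaust the left-invariant ones (see \cite[\S4]{Mi76}).

\begin{theorem}[{Lauret \cite[Thm.~1.1]{La19}}]\label{thm:SU}
If $a\geq b\geq c>0$, then
\[
\lambda_1(\SU(2),g_{\abc})=\min\{a^2+b^2+c^2,\;4(b^2+c^2)\}.
\]
Its multiplicity is four, seven or three according as $a^2+b^2+c^2$ is less than, equal to or greater than $4(b^2+c^2)$.
\end{theorem}

The case of Berger spheres, where two of the parameters agree, goes back to Urakawa~\cite{Ur79} and Tanno~\cite{Ta79}.
For general parameters, the proof in \cite{La19} starts from the Peter--Weyl Theorem, computes the matrix of the Laplacian in every irreducible representation of $\SU(2)$, and bounds its eigenvalues by Gershgorin's Circle Theorem.
Later work treats the homogeneous metrics on the other compact rank one symmetric spaces \cite{BLP22} and the Hodge Laplacian on $1$-forms of $S^3$ \cite{HL26}.
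Both papers refer to \cite{La19} for Theorem~\ref{thm:SU}.

We replace the matrices and their estimation by one identity.
Put $D_j=-X_j^2$.
On the spherical harmonics of degree $k$, the Laplacian of $g_{\abc}$ equals
\begin{equation}\label{eq:identity}
(2kb^2+k^2c^2)+(a^2-b^2)\,D_1+(b^2-c^2)\,(k^2-D_3).
\end{equation}
Restriction to great circles shows that $0\leq D_j\leq k^2$ on this space, so the last two terms are non-negative.
This rules out all degrees $k\geq3$.
In degrees one and two the eigenfunctions do not depend on the metric: they are the linear functions and the coordinates of the three Hopf maps $q\mapsto qe_m\bar q$.

The same argument applies to $\SO(3)=\SU(2)/\{\pm1\}$, to which every $g_{\abc}$ descends.

\begin{theorem}[{Lauret \cite[Thm.~1.2]{La19}}]\label{thm:SO}
If $a\geq b\geq c>0$, then
\[
\lambda_1(\SO(3),g_{\abc})=4(b^2+c^2).
\]
Its multiplicity is three for $a>b$, six for $a=b>c$, and nine for $a=b=c$.
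\end{theorem}

The ingredients of our proof are classical.
Tanno~\cite{Ta79} decomposed the spherical harmonics under a single Hopf field to treat Berger spheres.
In quantum mechanics our operator is the Hamiltonian of the asymmetric top.
There it is customary to subtract a multiple of the squared angular momentum, as we do in \eqref{eq:identity}, and to place the energy levels between those of two symmetric tops; see Ray~\cite{Ra32} and King, Hainer and Cross~\cite{KHC43}.
In geometric terms, we compare $g_{\abc}$ with the Berger metric $g_{(b,b,c)}$, one degree at a time.
The same two metrics are compared in \cite[Prop.~4.3]{La19} to estimate the diameter.
The resulting lower bound $2kb^2+k^2c^2$ is also Lauret's \cite[Lem.~3.4]{La19}.
Our contribution is only the shorter route to this bound and to the two theorems, which we have not seen in the literature.

\medskip

Section~\ref{sec:preliminaries} sets up the Laplacian and quotes the spectrum of the round sphere, the one external result that we use.
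Section~\ref{sec:spectra} contains the proofs.

\section{Preliminaries}\label{sec:preliminaries}

Functions are real-valued, and $L^2(S^3)$ refers to the round measure $dq$.
For symmetric operators, $A\leq B$ means that $B-A$ is positive semidefinite, and a number stands for that multiple of the identity.

\subsection{Spherical harmonics}

Let $H_k$ be the space of restrictions to $S^3$ of the harmonic polynomials on $\R^4$ that are homogeneous of degree $k$.
The following is textbook material (see e.g.\ \cite[Ch.~III, \S C.I]{BGM}).

\begin{proposition}\label{prop:round}
The space $L^2(S^3)$ is the orthogonal Hilbert sum of the $H_k$, $k\geq0$.
Each $H_k$ has dimension $(k+1)^2$ and is the eigenspace of the round Laplacian for the eigenvalue $k(k+2)$.
\end{proposition}

\subsection{The Laplacian of a left-invariant metric}

The flow of $X_j$ is
\[
q\longmapsto qe^{te_j}=q\cos t+qe_j\sin t .
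\]
It consists of linear isometries of $\R^4$, so $X_j$ is skew-symmetric and preserves each $H_k$.
Hence $D_j=-X_j^2$ is a symmetric operator on each $H_k$, and
\begin{equation}\label{eq:circle}
(D_jf)(qe^{te_j})=-\frac{d^2}{dt^2}\,f(qe^{te_j}).
\end{equation}

The Riemannian measure of $g_{\abc}$ is a constant multiple of $dq$, and the squared norm of the gradient of $f$ is $a^2(X_1f)^2+b^2(X_2f)^2+c^2(X_3f)^2$.
Integrating by parts, we find that the Laplacian of $g_{\abc}$ is
\begin{equation}\label{eq:Laplacian}
\Delta=a^2D_1+b^2D_2+c^2D_3 .
\end{equation}
By Proposition~\ref{prop:round}, the spectrum of $\Delta$, with multiplicities, is therefore the union of its spectra on the spaces $H_k$.
The constants $H_0$ contribute the eigenvalue $0$.
The case $a=b=c=1$ of \eqref{eq:Laplacian} gives
\begin{equation}\label{eq:round}
D_1+D_2+D_3=k(k+2)\qquad\text{on }H_k .
\end{equation}

\section{The smallest Laplace eigenvalue}\label{sec:spectra}

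From now on $a\geq b\geq c>0$.

\subsection{Eigenvalues in each degree}

We diagonalize $\Delta$ in degrees one and two, and then bound it from below in every degree.

\begin{lemma}\label{lem:low}
On the four-dimensional space $H_1$ we have $\Delta=a^2+b^2+c^2$.
On $H_2$ the eigenvalues of $\Delta$ are $4(b^2+c^2)$, $4(a^2+c^2)$ and $4(a^2+b^2)$, each repeated three times.
\end{lemma}

\begin{proof}
If $f$ is linear, then $f(qe^{te_j})=f(q)\cos t+f(qe_j)\sin t$.
Thus $D_j=1$ on $H_1$ by \eqref{eq:circle}, which gives the first claim.

For $m=1,2,3$, let $W_m$ be the span of the three coordinates of the Hopf map $q\mapsto qe_m\bar q$.
This map sends $S^3$ onto the unit sphere of $\operatorname{Im}\Hq=\R^3$, so $\dim W_m=3$.
Replacing $q$ by $qe^{te_j}$ replaces $e_m$ by
\[
e^{te_j}e_me^{-te_j}=
\begin{cases}
e_m&\text{if }j=m,\\
e_m\cos 2t+e_je_m\sin 2t&\text{if }j\neq m.
\end{cases}
\]
So on $W_m$ we have $D_m=0$, and $D_j=4$ for $j\neq m$.
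It follows that the $W_m$ are mutually orthogonal, and that they lie in $H_2$, since $D_1+D_2+D_3=8$ on them.
As $\dim H_2=9$, we get $H_2=W_1\oplus W_2\oplus W_3$, and \eqref{eq:Laplacian} gives the three eigenvalues in the order stated.
\end{proof}

\begin{lemma}\label{lem:bound}
On $H_k$ we have $\Delta\geq 2kb^2+k^2c^2$.
\end{lemma}

\begin{proof}
Suppose that $D_jf=\mu f$ with $f\in H_k$ and $f(q)\neq0$.
Then
\[
\varphi(t)=f(q\cos t+qe_j\sin t)
\]
is a non-zero trigonometric polynomial of degree at most $k$, and $-\varphi''=\mu\varphi$ by \eqref{eq:circle}.
Hence $\mu\in\{0,1^2,\dots,k^2\}$, so $0\leq D_j\leq k^2$ on $H_k$.
Subtracting $b^2$ times \eqref{eq:round} from \eqref{eq:Laplacian}, we obtain
\begin{align*}
\Delta&=k(k+2)\,b^2+(a^2-b^2)D_1-(b^2-c^2)D_3\\
&\geq k(k+2)\,b^2-(b^2-c^2)\,k^2=2kb^2+k^2c^2.\qedhere
\end{align*}
\end{proof}

\subsection{Explicit expressions}

\begin{proof}[Proof of Theorem~\ref{thm:SU}]
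For $k\geq3$, Lemma~\ref{lem:bound} gives
\begin{equation}\label{eq:high}
\Delta\geq 6b^2+9c^2>4(b^2+c^2)\qquad\text{on }H_k .
\end{equation}
So $\lambda_1$ and its multiplicity can be read from Lemma~\ref{lem:low}.
Since
\[
4(a^2+b^2)\geq4(a^2+c^2)>a^2+b^2+c^2,
\]
the only candidates are $a^2+b^2+c^2$, on the four-dimensional space $H_1$, and $4(b^2+c^2)$, on the three-dimensional space $W_1$.
The first eigenspace is thus $H_1$, $H_1\oplus W_1$ or $W_1$ according as the first number is less than, equal to or greater than the second.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:SO}]
The functions on $\SO(3)$ are the even functions on $S^3$, so only even $k$ occur.
By \eqref{eq:high} and Lemma~\ref{lem:low}, $\lambda_1$ is the least of
\[
4(b^2+c^2)\leq4(a^2+c^2)\leq4(a^2+b^2).
\]
Its eigenspace is $W_1$ if $a>b$, is $W_1\oplus W_2$ if $a=b>c$, and is $H_2$ if $a=b=c$.
\end{proof}

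\begin{remark}
For odd $k$, the function $\varphi$ in the proof of Lemma~\ref{lem:bound} satisfies $\varphi(t+\pi)=-\varphi(t)$, so it has no constant term and $D_1\geq1$ on $H_k$.
Then \eqref{eq:identity} yields $\Delta\geq a^2+(2k-1)b^2+k^2c^2$ on $H_k$, which is the remaining assertion of \cite[Lem.~3.4]{La19}.
\end{remark}

\end{document}
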